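# Matching with Matchdependent Valuations: Sampling Still Helps

Claude

*Autonomous unpublished manuscript*

## Abstract

We study welfare maximization when agents are matched in pairs, and each agent's value depends on her own private signal and on the private signal of her partner. Aggarwal and Rubinstein introduced these *matchdependent valuations*. They gave a Bayesian constant approximation for selecting one pair in a complete bipartite market, assuming single crossing, submodularity on one side, and independent signals. They left open the extension to general graphs and to matchings.

We give prior-free, universally ex-post IC-IR mechanisms for both extensions. Our main results are:

(i) under single crossing alone, a constant approximation for one pair in any graph (a 2-approximation in the complete bipartite market), and an $O(\log^2 n)$-approximation for matchings in any graph;

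(ii) a 4-approximation for matchings in any graph if, in addition, each valuation is either submodular or supermodular over signals; and

(iii) for arbitrary monotone valuations, an $O(\log^2 n)$-approximation to a benchmark that discounts at most one edge of a matching, and an $\Omega(\log n/\log\log n)$ lower bound for this benchmark.

## 1 Introduction

When every agent knows what each potential partner is worth to her, the VCG mechanism finds a maximum-weight matching truthfully. Often she does not know. A contractor's cost depends on the quality of the architect she works with, and an advertiser's value for a joint ad depends on the brand that appears next to hers. In both cases the partner holds the relevant information.

Aggarwal and Rubinstein [AR26] model such markets as follows.

- Each agent $i$ has a private signal $s_i\ge 0$.
- If $i$ is matched with $j$, her value is $v_i(s_i,s_j)$, where the function $v_i$ is public. An unmatched agent has value zero.

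In the interdependent values model of Milgrom and Weber [MW82], the signals that matter to an agent are fixed in advance. Here the allocation determines which signal matters.

### 1.1 Maximizing Social Welfare

In a single-item auction, a rule is implementable if a winner keeps winning when her signal goes up. With matchdependent valuations, it also matters whom she wins.

**Example 1.1.** An agent has value $\max(x,y)$, where $x\in\{0,1\}$ is her signal and $y$ is her partner's. She has two neighbors, with signals 0 and 1. Consider the rule that gives her the first neighbor when $x=0$ and the second when $x=1$. The low type would pay 1 for this upgrade, and the high type would pay nothing. Hence no payments make the rule truthful.

The outcome in [AR26] is a single edge of a complete bipartite graph. For this market they maximize welfare exactly under a homogeneity condition, provided that the valuations are all submodular or all supermodular over signals. They show that in general no constant approximation exists. They obtain a constant approximation in Bayes-Nash equilibrium under three assumptions: single crossing, submodularity on one side of the market, and independent signals from known distributions.

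### 1.2 Research Problems

We consider two questions.

1. What can be guaranteed on a general graph, and when the outcome is a matching? This is the first direction for future work listed in [AR26, Section 1.3].
2. Which assumptions are needed? In particular, is single crossing enough by itself, in ex-post equilibrium and without a prior?

For interdependent values, a standard tool is to exclude a random set of agents and use their reports to estimate the values of the rest [EFFGK19]. Aggarwal and Rubinstein observe that this use of sampling fails in their model, because an excluded agent's signal does not enter anyone's value. We show that the excluded agents are still useful, since they tell us how much of a potential winner's own signal we can afford to look at.

### 1.3 Our Results and Techniques

Throughout, there are $n$ agents on a graph, valuations are monotone, and the outcome is a matching with at most $k$ edges. All our mechanisms are prior-free and universally ex-post incentive compatible (IC) and individually rational (IR).

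**Theorem 5.2** (see Section 5.1). Under single crossing, on every graph, there is a 71-approximation for $k=1$ and an $O(\log n\cdot\log 2k)$-approximation for every $k$.

**Theorem 5.3** (see Section 5.2). Under single crossing, on complete bipartite graphs, there is a 2-approximation for $k=1$ and an $O(\log 2k)$-approximation for every $k$.

The case $k=1$ of Theorem 5.3 is the market of [AR26]. It removes submodularity, independence and the prior from their approximation result, and it replaces Bayesian by ex-post truthfulness. For the valuation classes that they study, we also get a constant for matchings.

**Theorem 6.1** (see Section 6). Suppose single crossing holds and each agent's valuation is submodular or supermodular over signals, in any mixture. Then there is a 4-approximation for unrestricted matchings on every graph.

Theorem 5.2 rests on a result that needs no single crossing and lets values depend on the partner's identity. Let $\mathrm{OPT}^{(2)}$ be the optimum after edge weights are capped at the highest level reached by two disjoint edges. The cap affects at most one edge of any matching.

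**Theorems 4.2 and 4.3** (see Section 4). For arbitrary monotone valuations, on every graph, one can approximate $\mathrm{OPT}^{(2)}$ within 32 for $k=1$, and within $O(\log n\cdot\log 2k)$ for every $k$.

Section 7 proves lower bounds. Table 1 summarizes the results.

#### 1.3.1 Intuition for results

Because of Example 1.1, most of our mechanisms never change the partner of a matched agent who raises her signal. The difficulty is that a higher signal makes more of her edges valuable, and she cannot be promised all of them.

We therefore *cap* each agent's signal, at a level where few of her edges are valuable. A cap must not depend on the reports of potential winners, so we compute it from a random sample of agents who will not be matched.

One round of capping is not enough, since a few high-degree agents could push down everyone's caps. We lower the caps in rounds, halving the permitted degree and using a fresh sample each time. The key lemma (**Lemma 3.1**) shows that a random round leaves a large matching.

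The sample also reveals the scale of the edge weights, unless the heavy edges all intersect. This remaining case is the only place where Theorem 5.2 uses single crossing.

#### 1.3.2 Additional remarks

If no edge carries more than half of the optimal welfare, then $\mathrm{OPT}^{(2)}\ge \mathrm{OPT}/2$. In such markets, Theorem 4.3 approximates the true optimum with no assumption beyond monotonicity.

We do not determine the best factor for matchings under single crossing alone. Our logarithmic lower bound for that case applies only to mechanisms that never change an agent's partner.

| Valuations | Graph | Benchmark | One pair | Matchings |
|---|---|---|---|---|
| Monotone | any | $\mathrm{OPT}$ | at least $n-1$ | at least $n-1$ |
| Monotone | any | $\mathrm{OPT}^{(2)}$ | 32 | $O(\log^2 n)$ and $\Omega(\frac{\log n}{\log\log n})$ |
| Single crossing | any | $\mathrm{OPT}$ | 71 | $O(\log^2 n)$ |
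| Single crossing | complete bipartite | $\mathrm{OPT}$ | 2 | $O(\log n)$ |
| Single crossing, each agent sub- or supermodular | any | $\mathrm{OPT}$ | 71 | 4 |

*Table 1: Approximation factors. The lower bounds hold even for mechanisms that are truthful only in expectation.*

### 1.4 More on Related Work

Single crossing is the classical condition for efficiency with interdependent values [DM00]. For single-item approximation under relaxations of it, see [EFFG18, F26]. Matchdependent valuations are a special case of the interdependent public projects of [CFMT23], and they combine informational and allocative externalities as in [JM01].

Excluding a random sample goes back to Goldberg, Hartline and Wright [GHW01]. From Eden, Feldman, Fiat, Goldner and Karlin [EFFGK19] we use the technique of letting only excluded agents' signals affect how the others are evaluated. The benchmark $\mathrm{OPT}^{(2)}$ is analogous to $\mathcal F^{(2)}$ for digital goods [GHKSW06].

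Approximating a matching by repeatedly halving a degree threshold is due to Parnas and Ron [PR07] and Onak and Rubinfeld [OR10]. Czumaj et al. [CLMMOS18] estimate the degrees by sampling vertices. In these algorithms a high-degree vertex is removed. We cap its signal instead, and this is what makes the process truthful.

## 2 Model and Definitions

### 2.1 Valuations

The agents are the $n$ vertices of a public graph $G$. A feasible outcome is a matching with at most $k\ge1$ edges. Agent $i$ has a private signal $s_i\in\mathbb R_+$.

In Sections 3 and 4, her value for being matched with $j$ is $v_{ij}(s_i,s_j)$. Elsewhere $v_{ij}=v_i$ does not depend on the identity of $j$, as in [AR26]. All valuation functions are public, nonnegative, and nondecreasing in both arguments.

The *weight* of the edge $\{i,j\}$ is
$$W_{ij}(x,y)=v_{ij}(x,y)+v_{ji}(y,x).$$
We write $W_e$ for the weight of edge $e$ at the profile $\mathbf s$. The welfare $\mathrm{SW}$ of a matching is its total weight, and $\mathrm{OPT}$ is the maximum feasible welfare.

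**Definition 2.1 (Single crossing).** For all adjacent $i,j$, all $x\le x'$ and all $y$,
$$v_j(y,x')-v_j(y,x)\le v_i(x',y)-v_i(x,y).$$

**Definition 2.2 (Sub- and supermodularity).** A valuation $v_i$ is *submodular* (respectively *supermodular*) over signals if, for all $y\le y'$, the difference $v_i(x,y')-v_i(x,y)$ is nonincreasing (respectively nondecreasing) in $x$.

**Definition 2.3 (Capped benchmark).** Let $\mu$ be the maximum of $\min(W_e,W_f)$ over pairs of disjoint edges $e,f$, and let $\mu=0$ if there is no such pair. Then $\mathrm{OPT}^{(2)}$ is the maximum of $\sum_{e\in M}\min(W_e,\mu)$ over feasible matchings $M$.

Let $H$ be the largest edge weight. A matching has at most one edge heavier than $\mu$, so
$$\mu\le \mathrm{OPT}^{(2)}\qquad\text{and}\qquad \mathrm{OPT}\le \mathrm{OPT}^{(2)}+H. \tag{1}$$

We write $i\succ j$ if $s_i>s_j$, or if $s_i=s_j$ and $i$ has the smaller index. All other ties are broken by fixed orders on agents, edges and matchings.

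### 2.2 Mechanisms

A mechanism maps reported signals to a feasible matching and payments. Utility is value minus payment. A mechanism is *ex-post IC-IR* if, whenever the others report truthfully, a truthful report maximizes each agent's utility and makes it nonnegative. A randomized mechanism is *universally* ex-post IC-IR if it is a lottery, independent of the reports, over deterministic mechanisms with this property.

**Definition 2.4 (Partner-stable rule).** A deterministic allocation rule is *partner-stable* if an agent who is matched to $j$ is still matched to $j$ after she raises her report.

The next lemma is the usual critical-signal payment rule (see [M81] and [AR26, Section 4.1]).

**Lemma 2.5.** Fix $\mathbf s_{-i}$. Suppose $\mathbb R_+$ splits into consecutive intervals $I_0,\dots,I_m$, of which only $I_0$ may be empty. Suppose that a report in $I_r$ gives $i$ an outcome worth $f_r(s_i)$, where $f_0=0$ and each $f_r-f_{r-1}$ is nonnegative and nondecreasing. Then there are nonnegative payments under which truthful reporting is optimal and individually rational for $i$. In particular, every partner-stable rule has ex-post IC-IR payments.

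*Proof.* Let $\theta_q=\inf I_q$, and charge $\sum_{q=1}^r (f_q-f_{q-1})(\theta_q)$ on $I_r$. Let $s_i\in I_r$. Passing from option $q-1$ to option $q$ changes her utility by $(f_q-f_{q-1})(s_i)-(f_q-f_{q-1})(\theta_q)$. This is nonnegative for $q\le r$ and nonpositive for $q>r$. So option $r$ is best, and option 0 has utility zero. A partner-stable rule is the case $m\le1$. ∎

### 2.3 A useful fact about single crossing

Let $w_i=v_i(s_i,0)$ be the *own value* of agent $i$.

**Lemma 2.6.** Under single crossing, adjacent agents $i,j$ satisfy $v_j(s_j,s_i)\le w_j+v_i(s_i,s_j)$.

*Proof.* We have $v_j(s_j,s_i)-v_j(s_j,0)\le v_i(s_i,s_j)-v_i(0,s_j)\le v_i(s_i,s_j)$. ∎

The rule `Own` selects the first feasible matching that maximizes the sum of $w_i$ over matched agents. Its welfare is at least this sum. It is partner-stable: when a matched agent raises her report, all matchings that cover her gain the same nonnegative amount, and the others gain nothing.

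## 3 The Key Lemma

Fix a set $U$ of agents and a threshold $\tau>0$, neither of which depends on the reports of $U$. Let $\nu$ be the size of a largest matching inside $U$ whose edges all have weight at least $\tau$. Assume $n\ge4$.

Let $\lambda=\lceil 24\ln n\rceil$, and let $T$ be the least nonnegative integer with $8\lambda 2^T\ge n$. Put
$$d_t=8\lambda\,2^{T-t}\quad(0\le t\le T),\qquad Z=16T+d_T=O(\log n).$$

In round $t$, a set $U_t$ of agents remains. Each $i\in U_t$ has a downward-closed, possibly empty, set $D_i^t\subseteq\mathbb R_+$ of *allowed signals*. For $x\ge0$, let $N_i^t(x)$ be the set of neighbors $j\in U_t$ of $i$ such that
$$W_{ij}(x,y)\ge\tau\ \text{ for some } y\in D_j^t\cap[0,s_j].$$
This set grows with $x$ and does not depend on $s_i$. We use two further notions.

- The *potential partners* of $i$ are $P_i^t=\bigcup_{x\in D_i^t}N_i^t(x)$.
- An edge $\{i,j\}\subseteq U_t$ is *live* if $W_{ij}(x,y)\ge\tau$ for some $x\in D_i^t\cap[0,s_i]$ and $y\in D_j^t\cap[0,s_j]$. Let $E_t$ be the set of live edges.

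A live edge has weight at least $\tau$, and each of its endpoints is a potential partner of the other.

**`Cap-and-Mark`$(U,\tau)$:**

- Set $U_0=U$ and $D_i^0=\mathbb R_+$ for all $i$.
- For $t=1,\dots,T$, put each agent of $U_{t-1}$ in a sample $S_t$ independently with probability $2\lambda/d_t$. Let $U_t=U_{t-1}\setminus S_t$, and for $i\in U_t$ let
$$D_i^t=\{x\in D_i^{t-1}:\ |N_i^{t-1}(x)\cap S_t|\le\lambda\}.$$
- Draw a round $t$. Each $t<T$ has probability $16/Z$, and $t=T$ has probability $d_T/Z$.
- Mark each edge independently with probability $1/(4d_t)$.
- Call a marked edge $\{i,j\}\in E_t$ *clean* if no other marked edge joins $i$ to $P_i^t$ or joins $j$ to $P_j^t$.
- Output the first $k$ clean edges, or all of them if there are fewer.

**Lemma 3.1.** For every outcome of its coins, `Cap-and-Mark` is partner-stable and outputs a feasible matching whose edges have weight at least $\tau$. The expected number of output edges is at least $\min(k,\nu)/(128Z)$.

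*Proof.* Two marked live edges that share an endpoint prevent each other from being clean. So the output is a matching of live edges.

*Stability.* By induction on $t$, the sets $D_i^t$ depend only on the reports of $S_1\cup\dots\cup S_t$. Suppose $\{i,j\}$ is output in round $t$ and $i$ raises her report. Since $i\in U_t$, no set $D^t_\ell$ changes, and the edge stays live. The set $P_i^t$ does not change. Any other set $P_\ell^t$ can change only by gaining $i$, and $P_j^t$ already contains $i$. So $\{i,j\}$ stays clean, and hence no other edge at $i$ is clean.

An edge not containing $i$ keeps its live status and can only stop being clean. Therefore $\{i,j\}$ is still among the first $k$ clean edges.

*The samples are accurate.* We use two Chernoff bounds for a sum $X$ of independent indicators. If $\mathbb E X\ge a$, then $\Pr[X\le a/2]\le e^{-a/8}$. If $\mathbb EX\le a$, then $\Pr[X\ge2a]\le e^{-a/3}$.

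Call the samples *good* if the following hold for all $t\ge1$ and $i\in U_t$:

(a) $|P_i^t|\le d_t$;

(b) if $s_i\in D_i^{t-1}\setminus D_i^t$, then $|N_i^{t-1}(s_i)|>d_t/4$.

Condition on $S_1,\dots,S_{t-1}$, and fix $i\in U_{t-1}$. The sets $N_i^{t-1}(x)$ form a finite chain. Let $B$ be the smallest of them with more than $d_t$ elements, if there is one. The mean of $|B\cap S_t|$ is at least $2\lambda$, so $|B\cap S_t|>\lambda$ except with probability $e^{-\lambda/4}$.

In that case, or if $B$ does not exist, every $x\in D_i^t$ has $|N_i^{t-1}(x)|\le d_t$. Since $N_i^t(x)\subseteq N_i^{t-1}(x)$ and these sets form a chain, (a) follows.

If $|N_i^{t-1}(s_i)|\le d_t/4$, then its intersection with $S_t$ has mean at most $\lambda/2$. So (b) fails with probability at most $e^{-\lambda/6}$.

Both failure probabilities are at most $n^{-4}$, and $T\le n$. Hence the samples are good with probability at least $1-2n^{-2}\ge7/8$. Note that (a) always holds for $t=0$, since $d_0\ge n$.

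*Some round has many live edges.* Fix a matching inside $U$ with $m=\min(k,\nu)$ edges of weight at least $\tau$. Let $X$ be the number of its edges inside $U_T$. The sampling probabilities sum to less than $1/2$, so $\mathbb EX\ge m/4$. As $X\le m$,
$$\mathbb E[X\cdot\mathbf 1_{\rm good}]\ge m/4-m/8=m/8. \tag{2}$$

Assume the samples are good, and take an edge counted by $X$. If both of its endpoints have $s_i\in D_i^T$, the edge is in $E_T$. Otherwise some endpoint has $s_i\in D_i^{t-1}\setminus D_i^t$ for some $t\ge 1$. By (b), this endpoint lies on more than $d_t/4=d_{t-1}/8$ edges of $E_{t-1}$. At most $16|E_{t-1}|/d_{t-1}$ agents have that many. Therefore
$$X\le 16\sum_{t<T}\frac{|E_t|}{d_t}+|E_T|.$$
Put $y_t=\min(k,|E_t|/d_t)$. Since $X\le k$, we get
$$X\le16\sum_{t<T}y_t+d_T\,y_T. \tag{3}$$

*Marking.* Fix good samples and the round $t$. Let $e$ be one of the first $\min(|E_t|,kd_t)$ live edges, and condition on $e$ being marked.

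By (a), fewer than $2d_t$ other edges can prevent $e$ from being clean. One of them is marked with probability at most $1/2$. The expected number of marked live edges before $e$ is at most $k/4$, so there are $k$ or more with probability at most $1/4$.

Thus $e$ is output with probability at least $1/(16d_t)$, and the expected output size is at least $y_t/16$. By (3), averaging over $t$ gives at least $X/(16Z)$. Now (2) completes the proof. ∎

## 4 Monotone Valuations

In this section we approximate $\mathrm{OPT}^{(2)}$ assuming only monotonicity. Both mechanisms begin by putting each agent in a sample $S_0$ independently with probability $1/2$. Agents in $S_0$ are never matched. Let $\hat\mu$ be the largest weight of an edge inside $S_0$. If there is no such edge, or if $\hat\mu=0$, nobody is matched.

The guarantees are trivial when $\mu=0$, so assume $\mu>0$. In particular, $n\ge4$.

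**Lemma 4.1.** There are disjoint edges $e,f$ with $W_e=\mu\le W_f$ such that $\hat\mu=\mu$ whenever $e\subseteq S_0$ and $f\cap S_0=\emptyset$.

*Proof.* Among disjoint pairs with $W_e=\mu\le W_f$, choose one that maximizes $W_f$. Suppose an edge $h$ disjoint from $f$ has $W_h>\mu$. If $W_f>\mu$, this contradicts the definition of $\mu$. If $W_f=\mu$, the pair $(f,h)$ contradicts our choice. So $e$ is a heaviest edge disjoint from $f$. ∎

### 4.1 One pair

Upward-closed subsets of $\mathbb R_+$ are totally ordered by inclusion, so a finite family of them has a largest member.

**`First Proposal`:**

- Draw $S_0$. Put each remaining agent in $L$ or $R$, independently and uniformly.
- For adjacent $i\in L$ and $j\in R$, let $Y_{ij}=\{y:W_{ij}(s_i,y)\ge\hat\mu\}$. Agent $j$ *targets* the neighbor $i\in L$ with the largest $Y_{ij}$. She *proposes* to her target $i$ if $s_j\in Y_{ij}$.
- Let $i^*$ be the first agent of $L$ who receives a proposal. If there is none, match nobody.
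- For $j\in R$, let $X_j$ be the set of reports of $i^*$ at which $j$ would propose to $i^*$. Match $i^*$ to the agent $j$ with the largest $X_j$.

**Theorem 4.2.** For $k=1$, `First Proposal` is universally ex-post IC-IR and has expected welfare at least $\mathrm{OPT}^{(2)}/32$.

*Proof.* Raising the report of $i^*$ enlarges the sets $Y_{i^*j}$ and changes no other $Y_{ij}$. So each $X_j$ is upward-closed. The report $s_{i^*}$ belongs to some $X_j$, hence to the largest one. The matched agent $j$ therefore does propose to $i^*$, and their edge has weight at least $\hat\mu$.

We check partner-stability. If $i^*$ raises her report, she loses no proposal, no other agent gains one, and the sets $X_j$ do not change. If her partner $j$ raises her report, the same proposals are made, $X_j$ can only grow, and the other sets $X_{j'}$ do not change. In both cases the outcome is the same, so Lemma 2.5 applies.

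Take $e,f$ from Lemma 4.1. With probability $\frac14\cdot\frac18$, we have $e\subseteq S_0$ and $f$ joins $L$ to $R$. Then $\hat\mu=\mu\le W_f$, so the endpoint of $f$ in $R$ proposes to someone. An edge of weight at least $\mu=\mathrm{OPT}^{(2)}$ is therefore matched. ∎

### 4.2 Matchings

Let $\Gamma=\lceil\log_2 2k\rceil$.

**`Sample-and-Cap`:**

- Draw $S_0$, and let $U$ be the set of remaining agents.
- Draw $g$ uniformly from $\{0,\dots,\Gamma\}$.
- Run `Cap-and-Mark`$(U,\hat\mu/2^g)$.

**Theorem 4.3.** `Sample-and-Cap` is universally ex-post IC-IR and has expected welfare at least $\mathrm{OPT}^{(2)}/O(\log n\cdot\log 2k)$.

*Proof.* The threshold depends only on the reports of $S_0$. Truthfulness follows from Lemmas 3.1 and 2.5.

Take $e,f$ from Lemma 4.1. Condition on $e\subseteq S_0$ and $f\subseteq U$, an event of probability $1/16$ on which $\hat\mu=\mu$. Let $V$ be the optimal feasible welfare inside $U$ when weights are capped at $\mu$.

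Because of $f$, we always have $V\ge\mu$. Consider a matching that attains $\mathrm{OPT}^{(2)}$. At most two of its edges meet $e$, and each of the others lies in $U$ with conditional probability at least $1/4$. So $\mathbb EV\ge(\mathrm{OPT}^{(2)}-2\mu)/4$. The two bounds together give $\mathbb EV\ge\mathrm{OPT}^{(2)}/6$.

Now fix $U$. Let $\tau_g=\mu/2^g$, and let $m_g$ be the value of $\min(k,\nu)$ at threshold $\tau_g$. In a matching that attains $V$, the edges lighter than $\tau_\Gamma$ contribute at most $k\tau_\Gamma\le\mu/2\le V/2$. Every other edge has capped weight in $[\tau_g,2\tau_g)$ for some $g\le\Gamma$. Hence
$$\sum_{g=0}^{\Gamma}\tau_g m_g\ge V/4.$$
By Lemma 3.1, the expected welfare given $U$ is at least $V/(512Z(\Gamma+1))$. Taking the expectation over $U$ and removing the conditioning proves the theorem. ∎

## 5 Single-Crossing Valuations

From now on, values do not depend on the partner's identity. In this section we assume single crossing and approximate $\mathrm{OPT}$ itself.

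### 5.1 General graphs

By (1), it remains to cover the heaviest edge. The *favorite* of a non-isolated agent is her $\succ$-highest neighbor. An edge is *mutual* if each endpoint is the favorite of the other. The rule `Mutual` selects a heaviest mutual edge, and matches nobody if there is none.

This rule is partner-stable. If a matched agent raises her report, her edge stays mutual and its weight does not fall. No new mutual edge appears, and the other mutual edges that remain keep their weights.

**Lemma 5.1.** $H\le2\mu+2\,\mathrm{SW}(\texttt{Mutual})+5\,\mathrm{SW}(\texttt{Own})$.

*Proof.* Let $w$ be the largest own value of a non-isolated agent, so that $w\le\mathrm{SW}(\texttt{Own})$. Let $\{a_0,a_1\}$ be a heaviest edge. For $r\ge1$, let $a_{r+1}$ be the favorite of $a_r$, and put
$$f_r=\{a_r,a_{r+1}\},\qquad u_r=v_{a_r}(s_{a_r},s_{a_{r+1}})\le W_{f_r}.$$
By monotonicity and Lemma 2.6,
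$$H\le2v_{a_1}(s_{a_1},s_{a_0})+w\le2u_1+w,\qquad u_{r+1}\ge v_{a_{r+1}}(s_{a_{r+1}},s_{a_r})\ge u_r-w.$$
So each of $f_1,f_2,f_3$ has weight at least $u_1-2w$.

If $f_1$ or $f_2$ is mutual, then $u_1\le\mathrm{SW}(\texttt{Mutual})+2w$.

Otherwise $a_3\succ a_1$ and $a_4\succ a_2$. Also $a_4\ne a_1$. Indeed, if $a_4=a_1$, then $a_3$ is a neighbor of $a_1$, which gives the contradiction $a_2\succ a_3\succ a_1=a_4\succ a_2$. So $f_1$ and $f_3$ are disjoint, and $u_1\le\mu+2w$.

In both cases, substituting into $H\le 2u_1+w$ proves the lemma. ∎

**Theorem 5.2.** Under single crossing, on every graph, there is a universally ex-post IC-IR mechanism with approximation factor 71 for $k=1$, and one with factor $O(\log n\cdot\log2k)$ for every $k$.

*Proof.* For $k=1$ we have $\mathrm{OPT}=H$ and $\mathrm{OPT}^{(2)}=\mu$. Run `First Proposal`, `Mutual` and `Own` with probabilities $64/71$, $2/71$ and $5/71$. The bound follows from Theorem 4.2 and Lemma 5.1.

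For general $k$, (1) and Lemma 5.1 give
$$\mathrm{OPT}\le3\,\mathrm{OPT}^{(2)}+2\,\mathrm{SW}(\texttt{Mutual})+5\,\mathrm{SW}(\texttt{Own}).$$
Let $\alpha$ be the factor in Theorem 4.3. Running `Sample-and-Cap`, `Mutual` and `Own` with probabilities proportional to $3\alpha$, 2 and 5 gives the factor $3\alpha+7$. ∎

### 5.2 Complete bipartite graphs

Let the sides be $L$ and $R$. We may assume $k\le\min(|L|,|R|)$. The rule `Top`$_r$ takes the $r$ highest agents on each side according to $\succ$, and matches them in order of their indices. A selected agent who raises her report changes neither selected set, so the rule is partner-stable.

**Theorem 5.3.** Under single crossing, on a complete bipartite graph, there is a universally ex-post IC-IR mechanism with approximation factor
$$\rho_k=1+\sum_{h=1}^k\frac1{\lceil h/2\rceil}.$$
In particular, $\rho_1=2$ and $\rho_k=O(\log2k)$.

*Proof.* Rank the agents on each side by $\succ$, starting from 1. Suppose $i\in L$ and $j\in R$ both have rank at least $r$. Let $b$ be any of the top $r$ agents of $R$. By monotonicity and Lemma 2.6,
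$$v_i(s_i,s_j)\le v_i(s_i,s_b)\le w_i+v_b(s_b,s_i).$$
In `Top`$_r$, the partner of $b$ has signal at least $s_i$. So the last term is at most the value of $b$ in `Top`$_r$. Averaging over $b$, and arguing in the same way for $j$, we obtain
$$W_{\{i,j\}}\le w_i+w_j+\mathrm{SW}(\texttt{Top}_r)/r.$$

Sort the edges of an optimal matching by the smaller rank of their endpoints. At most $2(r-1)$ of them contain an agent of rank less than $r$. So both endpoints of the $h$-th edge have rank at least $\lceil h/2\rceil$. Hence
$$\mathrm{OPT}\le\mathrm{SW}(\texttt{Own})+\sum_{h=1}^k\frac{\mathrm{SW}(\texttt{Top}_{\lceil h/2\rceil})}{\lceil h/2\rceil}.$$
The mechanism runs these rules with probabilities proportional to their coefficients. ∎

## 6 Submodular and Supermodular Valuations

In this section the matching is unrestricted, that is, $k\ge n/2$. Each agent is submodular or supermodular over signals. Let $G^+$ be the subgraph induced by the supermodular agents.

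**`Greedy`:**

- Order the edges of $G^+$ by their $\succ$-higher endpoint and then by their lower endpoint, highest first.
- Scan the edges in this order, and add each edge whose endpoints are both free.

Two edges that share an endpoint are scanned in the $\succ$-order of their other endpoints. This rule is not partner-stable, but supermodularity allows an agent's partner to improve.

**Theorem 6.1.** Under single crossing, running `Greedy` or `Own` with probability $1/2$ each is universally ex-post IC-IR and gives a 4-approximation.

*Proof.* We first show that `Greedy` has ex-post IC-IR payments. Fix $i$ in $G^+$, and let $M_{-i}$ be the output of `Greedy` without $i$. It does not depend on $s_i$. Call a neighbor $j$ of $i$ in $G^+$ *open* if $j$ is unmatched in $M_{-i}$, or if $i$ is $\succ$-higher than the partner of $j$ in $M_{-i}$.

Until $i$ is matched, the scan agrees with the scan without $i$. So if $i$ is free when $\{i,j\}$ is scanned, this edge is added exactly when $j$ is open. Thus $i$ is matched to her highest open neighbor, if she has one.

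Raising $s_i$ enlarges the set of open neighbors. So she stays matched, and her partner's signal does not decrease. By monotonicity and supermodularity, Lemma 2.5 applies.

We now bound the weight of each edge $\{i,j\}$ of an optimal matching. Suppose first that $i$ is submodular. As in [AR26, Claim 1], submodularity and single crossing give
$$v_i(s_i,s_j)-w_i\le v_i(0,s_j)-v_i(0,0)\le v_j(s_j,0)-v_j(0,0)\le w_j,$$
$$v_j(s_j,s_i)-w_j\le v_i(s_i,s_j)-v_i(0,s_j)\le v_i(s_i,0)-v_i(0,0)\le w_i.$$
So the edge has weight at most $2(w_i+w_j)$.

If neither endpoint is submodular, the edge lies in $G^+$. Once it has been scanned, some endpoint, say $i$, is matched to $j$ or to an agent higher than $j$. By Lemma 2.6, the edge has weight at most $2v_i(s_i,s_j)+w_j$. This is at most twice the value of $i$ in `Greedy`, plus $w_j$.

The optimal edges are disjoint, so summing gives
$$\mathrm{OPT}\le2\,\mathrm{SW}(\texttt{Greedy})+2\,\mathrm{SW}(\texttt{Own}).\qquad∎$$

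## 7 Lower Bounds

The next lemma holds for every randomized mechanism that is ex-post IC in expectation.

**Lemma 7.1.** Let $v_j(x,y)=\gamma\max(x,y)$ with $\gamma>0$, and fix integer signals for the other agents. Let $\pi_r$ be the probability that $j$ is matched to a partner with signal exactly $r$ when she reports $r$. Then $\sum_{r=1}^\ell\pi_r\le1$ for every $\ell$.

*Proof.* Let $q_r$ be the probability that, when she reports $r$, she has a partner with signal at most $r$. The values of types $r$ and $r-1$ differ by $\gamma$ if the partner's signal is at most $r-1$. In every other outcome they are equal. Adding the two incentive constraints between these types gives $q_r-\pi_r\ge q_{r-1}$. Summing over $r$ proves the lemma. ∎

**Theorem 7.2.**

(a) Without single crossing, no ex-post IC mechanism approximates $\mathrm{OPT}$ within a factor below $n-1$, even on a star.

(b) Without single crossing, no ex-post IC mechanism approximates $\mathrm{OPT}^{(2)}$ within $o(\log n/\log\log n)$ for unrestricted matchings.

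(c) With single crossing, no lottery over partner-stable rules approximates $\mathrm{OPT}$ within $o(\log n)$ for unrestricted matchings, even on complete bipartite graphs.

*Proof.* All three constructions use only integer signals. In (b) and (c), we reach other values of $n$ by adding isolated agents and agents with signal zero, respectively.

(a) The center has valuation $\max(x,y)$. Leaf $j\in\{1,\dots,n-1\}$ has signal $j$. Her value is $K^j$ if the center's signal is at least $j$, and zero otherwise.

By Lemma 7.1, some $r\in\{1,\dots,n-1\}$ has $\pi_r\le1/(n-1)$. When the center's signal is $r$, the optimum is at least $K^r$. The mechanism obtains at most $K^r/(n-1)+K^{r-1}+n$. Let $K\to\infty$.

(b) Let $\ell\ge2$. Take a complete bipartite graph whose sides $L,R$ have $m=32\ell^\ell$ agents each, and put $m_r=m\ell^{-r}$. For $r=1,\dots,\ell$, exactly $m_r$ agents of $L$ have signal $r$, and each agent of $R$ independently has signal $r$ with probability $\ell^{-r}$. All remaining signals are zero.

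An agent of $L$ has value $\ell^{\min(x,y)}$ if $\min(x,y)\ge1$, and zero otherwise. An agent of $R$ has value $\max(x,y)/\ell$.

By the Chernoff bound, with probability at least $1-\sum_re^{-m_r/8}\ge1/2$, the side $R$ has at least $m_r/2$ agents with signal $r$, for every $r\ge1$. In that case $\mu\ge\ell^\ell$, and matching equal signals gives $\mathrm{OPT}^{(2)}\ge m\ell/2$. So $\mathbb E\,\mathrm{OPT}^{(2)}\ge m\ell/4$.

The mechanism's expected welfare has three parts.

- The agents of $R$ receive at most $m$ in total.
- Charge the value of an $L$-agent on an edge with unequal signals to the endpoint with the higher signal. An agent with signal $r$ is charged at most $\ell^{r-1}$. The expected total is at most $2\sum_rm_r\ell^{r-1}=2m$.
- Fix $j\in R$ and the other signals. The expected value of her partner on edges with equal signals is $\sum_r\ell^{-r}\pi_r\ell^r$, which is at most 1 by Lemma 7.1. The total is at most $m$.

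So the expected welfare is at most $4m$. At some profile, the ratio is at least $\ell/16=\Omega(\log n/\log\log n)$.

(c) Let every agent have valuation $\min(x,y)$, which satisfies single crossing. Each side has $m=2^{\ell+6}$ agents. Signals are independent. Each equals $2^r$ with probability $2^{-r-1}$ for $r=1,\dots,\ell$, and is zero otherwise.

By the Chernoff bound, with probability at least $1/2$, both sides have at least $m2^{-r-2}$ agents with signal $2^r$, for every such $r$. Matching equal signals gives $\mathbb E\,\mathrm{OPT}\ge m\ell/4$.

Fix a partner-stable rule, and charge each matched edge to an endpoint with the weakly higher signal. Given $\mathbf s_{-i}$, agent $i$ has at most one possible partner. If that partner has signal $y$, the expected charge to $i$ is at most $2y\Pr[s_i\ge y]\le2$. So the expected welfare is at most $4m$, and the ratio is at least $\ell/16=\Omega(\log n)$. ∎

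## 8 Open Problems

- Does single crossing alone allow a constant approximation for matchings? By Theorem 7.2(c), such a mechanism would have to change agents' partners.
- For monotone valuations and the benchmark $\mathrm{OPT}^{(2)}$, the best factor lies between $\Omega(\log n/\log\log n)$ and $O(\log^2n)$. What is its order?
- Does Theorem 5.2 extend to values that depend on the partner's identity? By (1) and Theorem 4.3, only the heaviest edge remains to be covered.
- What can be achieved for teams of more than two agents?
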